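\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sF}{\mathcal F}
\newcommand{\sFs}{{\mathcal F}^{\mathrm{st}}}
\newcommand{\sT}{\mathcal T}
\newcommand{\sH}{\mathcal H}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hL}{\widehat L}
\newcommand{\hQ}{\widehat Q}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title[$p$-filtrations of Weyl modules]{On $p$-filtrations of Weyl modules without the Lusztig character formula}
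\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p$, with Coxeter number $h$. Jantzen asked whether each Weyl module $\Delta(\lambda)$ has a $\Delta^p$-filtration, that is, one with sections $L(\mu_0)\otimes\Delta(\mu_1)^{[1]}$, $\mu_0$ restricted. We prove this for $p>h(h-2)/2$, which halves Andersen's bound, and we show that the filtration can be chosen to refine the $G_1$-radical series, for singular as well as regular $\lambda$. Under the linear bound $p\geq 2h-3$, we prove that $\Delta(\lambda)$ has a $\Delta^p$-filtration after a $G_1$-projective tilting module is added as a direct summand. Neither result assumes the Lusztig character formula. The second is a case of an $\Ext^1$-criterion, which shows that Donkin's $p$-filtration conjecture is true up to such summands for $p\geq 2h-3$. In contrast, we show that Donkin's conjecture itself is false for every $G$ of rank at least $3$ and every $p\geq 2h-3$.
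\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $h$ be its Coxeter number. Write $\Delta(\mu)$, $\nabla(\mu)$ and $L(\mu)$ for the Weyl, dual Weyl and irreducible modules of highest weight $\mu$. If $\mu=\mu_0+p\mu_1$ with $\mu_0$ restricted, set
$$\Delta^p(\mu)=L(\mu_0)\otimes\Delta(\mu_1)^{[1]},\qquad \nabla_p(\mu)=L(\mu_0)\otimes\nabla(\mu_1)^{[1]},$$
the superscript denoting the Frobenius twist. In 1980, Jantzen \cite{Jan} asked whether every $\Delta(\lambda)$ is filtered by modules $\Delta^p(\mu)$, and he showed that this is so for $\lambda$ far from the walls of the dominant chamber. In 1990, Donkin conjectured more generally that a module $M$ has a $\Delta^p$-filtration exactly when $\St\otimes M$ has a $\Delta$-filtration. Here $\St$ is the Steinberg module.

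Two general positive answers to Jantzen's question are known. Parshall and Scott \cite[Thm.~5.1]{PS} gave one for odd $p\geq 2h-2$, provided that the Lusztig character formula (LCF) holds for $G$. For $p$-regular $\lambda$, their filtration refines the radical series for the Frobenius kernel $G_1$. However, by Williamson's counterexamples \cite{W}, no bound on $p$ which is polynomial in $h$ guarantees the LCF. Andersen \cite[Thm.~1.1]{A2} later gave an unconditional answer for $p\geq h(h-2)$, and to our knowledge this is still the best bound; see \cite[\S2.3]{BNPS4}. For some primes $p<h$ the answer is negative, by work of Bendel, Nakano, Pillen and Sobaje \cite{BNPS2,BNPS3}.

The main result of this paper is Theorem \ref{Main}. It makes no use of the LCF, and it has two parts. First, \emph{if $p>h(h-2)/2$, then every layer of the $G_1$-radical series of every Weyl module has a $\Delta^p$-filtration.} This halves Andersen's bound. For these primes it also settles the question about the radical series at singular weights which is left open in \cite[fn.~2]{PS}. Second, \emph{if $p\geq 2h-3$, then for every $\lambda$ there is a $G_1$-projective tilting module $D$ such that both $D$ and $\Delta(\lambda)\oplus D$ have $\Delta^p$-filtrations.} In type $E_8$, for instance, Andersen's theorem requires $p\geq 840$, whereas the two parts apply for $p\geq 421$ and $p\geq 59$, respectively.

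For the first part we follow Jantzen and Andersen in inducing a composition series of a baby Verma module from $G_1B$ to $G$. As in \cite{A2}, a parabolic subgroup is used along the way. The new ingredient is Theorem \ref{criterion}, a sufficient condition for a module induced from the Borel subgroup $B$ to have a $\nabla$-filtration. Its proof chooses a separate parabolic subgroup for each extension that has to be split.

The second part belongs to a result about arbitrary modules. Theorem \ref{stableDonkin} shows, for $p\geq 2h-3$, that $\St\otimes M$ has a $\Delta$-filtration if and only if $M\oplus D$ has a $\Delta^p$-filtration for some $D$ as above. It also expresses this as an $\Ext^1$-vanishing condition, with no grading involved. One would like to cancel $D$, but in general this is impossible. Theorem \ref{counter} shows that \emph{Donkin's conjecture fails for all $p\geq 2h-3$ whenever $G$ has rank at least $3$.} The conjecture has been verified only for $SL_2$ (see \cite{A1} and \cite[\S1.2]{BNPS5}), while the earlier counterexamples \cite{BNPS2,BNPS3} have $p\leq 3$.

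We do not know whether $D$ can always be cancelled when $M$ is a Weyl module. Thus, when the LCF fails and $2h-3\leq p\leq h(h-2)/2$, Jantzen's question is answered here only up to a direct summand. The appendix shows that the constant in Theorem \ref{criterion} is asymptotically optimal, so that the weight estimate used here cannot close this gap.

\medskip
\begin{center}{\bf Notation}\end{center}
\smallskip

All modules are rational and finite dimensional. Unexplained notation is that of \cite{JanB}.

\begin{enumerate}
\item $T\subset B$ are a maximal torus and the Borel subgroup of the negative roots, and $U^+$ is the unipotent radical of the opposite Borel subgroup. $R\supset R^+\supset S$ are the roots, positive roots and simple roots. $W$ is the Weyl group, with longest element $w_0$, and $W_p$ is the affine Weyl group. $\alpha_0$ is the highest short root, so $(\rho,\alpha_0^\vee)=h-1$.

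\item $X(T)_+$ and $X_1(T)$ are the dominant and the restricted weights, $\varpi_\alpha$ $(\alpha\in S)$ are the fundamental weights, and $\mathbb E=X(T)\otimes\mathbb R$.

\item For $I\subseteq S$, $P_I\supseteq B$ is the parabolic subgroup with Levi factor $L_I$ and root system $R_I$. A subscript $I$ marks the modules $\Delta_I(\mu)$, $\nabla_I(\mu)$, $L_I(\mu)$ for $L_I$. These are also regarded as $P_I$-modules.

\item For $\alpha\in S$, $f_\alpha^{(n)}\in\Dist(B)$ is the $n$th divided power of the root vector for $-\alpha$.

\item $\St_r=L((p^r-1)\rho)$ and $\St=\St_1$. $T(\mu)$ is the indecomposable tilting module of highest weight $\mu$. $\fd$ is the contravariant duality fixing the irreducible modules; it interchanges $\Delta^p(\mu)$ and $\nabla_p(\mu)$.

\item $\hZ(\lambda)=\ind_B^{G_1B}\lambda$. The irreducible modules for $G_1B$ or $G_1T$ are $\hL(\sigma+p\mu)=L(\sigma)\otimes p\mu$, with $\sigma\in X_1(T)$ and $\mu\in X(T)$.
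\end{enumerate}

\section{Algebraic groups and Frobenius kernels}

We use the following standard facts from \cite{JanB}.

\begin{enumerate}
\item[(F1)] A module $V$ has a $\nabla$-filtration if and only if $\Ext^1_G(\Delta(\nu),V)=0$ for all $\nu\in X(T)_+$, and the higher $\Ext$-groups then vanish too. Such modules are closed under tensor products, direct summands and cokernels of injections. The dual statements hold for $\Delta$-filtrations. If $V$ has no weight $>\nu$, then $\Ext^1_G(\Delta(\nu),V)=0$. (See II.2.14 and II.4.13--4.21.)

\item[(F2)] If $\nu+\gamma$ is dominant for all weights $\gamma$ of a $G$-module $V$, then $V\otimes\nabla(\nu)$ has a $\nabla$-filtration in which $\nabla(\nu+\gamma)$ occurs $\dim V_\gamma$ times. The same holds with $\Delta$ for $\nabla$. In particular, $V\otimes\St_r$ is tilting for $r\gg0$. (Use the tensor identity and Kempf's theorem II.4.5.)

\item[(F3)] $\St\otimes\nabla(\nu)^{[1]}\cong\nabla((p-1)\rho+p\nu)$. Hence $\St\otimes T(\nu)^{[1]}$ is tilting. (See II.3.19.)
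\end{enumerate}

{\it For the rest of this section, assume that $p\geq 2h-4$.} For $\sigma\in X_1(T)$, the module $Q(\sigma):=T(2(p-1)\rho+w_0\sigma)$ then restricts to the $G_1T$-injective hull $\hQ_1(\sigma)$ of $L(\sigma)$. This is classical for $p\geq 2h-2$, and is \cite[Thm.~1.2.1]{BNPS4} in general. As in \cite{PS}, put $Q^\sharp(\sigma+p\nu)=Q(\sigma)\otimes\nabla(\nu)^{[1]}$ for $\nu\in X(T)_+$. Its $G_1$-socle is $\nabla_p(\sigma+p\nu)$.

The next result is known; compare \cite[Prop.~2.1]{PS}, \cite{A1} and \cite[\S9]{KN}.

\begin{prop}\label{known}
Consider the following condition on a $G$-module $M$:
\begin{equation}\label{extcond}\Ext^1_G(M,Q^\sharp(\mu))=0\quad\text{for all }\mu\in X(T)_+.\end{equation}

(a) If $M$ has a $\Delta^p$-filtration, then (\ref{extcond}) holds.

(b) If (\ref{extcond}) holds, then $\St\otimes M$ has a $\Delta$-filtration.
\end{prop}

\begin{proof}
Put $M_\sigma=\Hom_{G_1}(M,Q(\sigma))^{[-1]}$. As $Q(\sigma)$ is $G_1$-injective, $M_\sigma$ is exact in $M$, and the Hochschild--Serre spectral sequence gives
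$$\Ext^n_G(M,Q(\sigma)\otimes V^{[1]})\cong H^n(G,M_\sigma\otimes V)$$
for every $G$-module $V$. So (\ref{extcond}) says that every $M_\sigma$ has a $\nabla$-filtration. For $M=\Delta^p(\mu)$, the module $M_\sigma$ is $0$ or $\Delta(\mu_1)^*$. This proves (a).

The $G_1$-projective tilting module $\St\otimes T(\nu)$ is a direct sum of modules $Q(\sigma)\otimes T(\kappa)^{[1]}$, by \cite[II.E.8, II.E.9]{JanB}. Therefore (\ref{extcond}) implies that $\Ext^n_G(\St\otimes M,T(\nu))=0$ for all $n>0$ and all $\nu$. The kernel of $T(\nu)\twoheadrightarrow\nabla(\nu)$ is filtered by modules $\nabla(\nu')$ with $\nu'<\nu$. By induction on $\nu$, the same vanishing holds with $\nabla(\nu)$ in place of $T(\nu)$, and (b) follows.
\end{proof}

For $\sigma\in X_1(T)$, define
$$e_\sigma M=\Hom_{G_1}(Q(\sigma),M)^{[-1]}.$$
This is an exact functor from $G$-modules to $G$-modules, and from $G_1B$-modules to $B$-modules. For restricted $\tau$, it sends $L(\tau)\otimes V^{[1]}$ to $V$ if $\tau=\sigma$, and to $0$ otherwise. So the weights of $e_\sigma M$ are those $\mu$ for which $\hL(\sigma+p\mu)$ is a $G_1T$-composition factor of $M$. For a $G_1B$-module $F$,
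\begin{equation}\label{commute}
e_\sigma\ind_{G_1B}^GF\cong\ind_B^Ge_\sigma F,
\end{equation}
since both sides are right adjoint to $V\mapsto (Q(\sigma)\otimes V^{[1]})|_{G_1B}$.

Let $m_\sigma(\xi)=[\hZ((p-1)\rho+\xi):\hL(\sigma)]$. The reciprocity law \cite[II.11.4]{JanB} gives
\begin{equation}\label{recip}
\ch Q(\sigma)=\sum_\xi m_\sigma(\xi)\ch\hZ((p-1)\rho+\xi)=\ch\St\cdot\sum_\xi m_\sigma(\xi)e^\xi .
\end{equation}
Hence $m_\sigma$ is $W$-invariant, and its support has a largest element $(p-1)\rho+w_0\sigma$, where it takes the value $1$. Since $\alpha_0^\vee$ is the highest coroot, it follows that
\begin{equation}\label{support}
m_\sigma(\xi)\neq0\implies |(\xi,\beta^\vee)|\leq p(h-1)-(\sigma+\rho,\alpha_0^\vee)\quad\text{for all }\beta\in R.
\end{equation}

\begin{lem}\label{weights}
Let $\lambda\in X(T)$ and $\sigma\in X_1(T)$. Let $\Omega$ be the set of weights of $e_\sigma\hZ(\lambda)$ which lie in a given coset of $\mathbb ZR$. Then there is a point $z\in\mathbb E$ such that
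$$|(\mu+\rho-z,\beta^\vee)|\leq h-2\quad\text{for all }\mu\in\Omega,\ \beta\in R.$$
\end{lem}

\begin{proof}
If $\mu\in\Omega$, then $\hL(\sigma)$ is a composition factor of $\hZ(\lambda-p\mu)$. That is, $m_\sigma(\lambda+\rho-p(\mu+\rho))\neq0$. If $(\sigma+\rho,\alpha_0^\vee)\geq p$, then (\ref{support}) shows that $z=(\lambda+\rho)/p$ works.

Otherwise $\sigma$ lies in the interior of the bottom alcove, and $p\geq h$. We translate to the upper wall, a device also used in \cite[\S3]{BNPS4}. There is a dominant weight $\sigma'$ with $(\sigma'+\rho,\alpha_0^\vee)=p$. Indeed, one of the numbers $(\varpi_\alpha,\alpha_0^\vee)$ equals $1$, except in types $E_8$, $F_4$, $G_2$. In those types $2$ and $3$ both occur, and $p-(h-1)\geq2$ because $h$ is not prime. The weight $\sigma'$ is restricted and lies in the upper closure of the bottom alcove.

We may assume that $\Omega$ contains some weight $\kappa$. By linkage \cite[II.9.15]{JanB}, $\lambda-p\kappa=w\cdot\sigma$ for some $w\in W_p$. Put $\lambda'=w\cdot\sigma'+p\kappa$. For $\mu\in\Omega$, follow $w$ by the translation by $p(\kappa-\mu)\in p\mathbb ZR$. The resulting element of $W_p$ sends $\sigma$ to $\lambda-p\mu$ and $\sigma'$ to $\lambda'-p\mu$. So the exact translation functor $T_\sigma^{\sigma'}$ for $G_1T$ sends $\hZ(\lambda-p\mu)$ to $\hZ(\lambda'-p\mu)$, and it sends $\hL(\sigma)$ to $\hL(\sigma')$; see \cite[II.9.22]{JanB}. Thus $\mu$ is a weight of $e_{\sigma'}\hZ(\lambda')$. By the first case, $z=(\lambda'+\rho)/p$ works.
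\end{proof}

\section{A criterion for $\nabla$-filtrations of induced modules}

In this section $p$ is arbitrary. The first lemma is the known presentation of a Weyl module as a $B$-module; compare \cite[\S1]{APW}. We include a proof along the lines of \cite[II.2.6]{JanB}.

\begin{lem}\label{present}
Let $Y$ be a $B$-module, and let $y\in Y$ have weight $\nu\in X(T)_+$. Suppose that $f_\alpha^{(n)}y=0$ for all $\alpha\in S$ and all $n>(\nu,\alpha^\vee)$. Then some $B$-homomorphism $\Delta(\nu)\to Y$ sends a given highest weight vector to $y$.
\end{lem}

\begin{proof}
Define $\phi:U^+B\to Y$ by $\phi(ub)=b^{-1}y$. Let $\alpha\in S$, let $n_\alpha$ be the usual representative of $s_\alpha$, and let $U'$ be the product of the root subgroups for $R^+\setminus\{\alpha\}$. The map $(u,t,b)\mapsto un_\alpha x_\alpha(t)b$ identifies $U'\times\mathbb A^1\times B$ with the open set $n_\alpha U^+B$. For $t\neq0$, a calculation in $SL_2$ gives
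$$n_\alpha x_\alpha(t)=x_\alpha(-t^{-1})\,\alpha^\vee(-t^{-1})\,x_{-\alpha}(t^{-1}).$$
Consequently,
$$\phi(un_\alpha x_\alpha(t)b)=b^{-1}\sum_{n\geq0}(-t)^{(\nu,\alpha^\vee)-n}f_\alpha^{(n)}y,$$
which by hypothesis is polynomial in $t$. So $\phi$ is regular outside a closed set of codimension at least $2$, and it extends to $G$. The extension is a $U^+$-fixed vector of weight $\nu$ in $\ind_B^GY$. It determines a homomorphism $\Delta(\nu)\to\ind_B^GY$, which we compose with evaluation at $1$.
\end{proof}

\begin{lem}\label{midpoint}
Let $I\subseteq S$, and let $x,y\in\mathbb E$ satisfy
$$(x,\beta^\vee)>0,\quad (y,\beta^\vee)>0,\quad (x+y,\beta^\vee)<2p\qquad\text{for all }\beta\in R_I^+.$$
If $x$ and $y$ are conjugate under the group generated by the reflections in the hyperplanes $(\,\cdot\,,\beta^\vee)=np$, with $\beta\in R_I$ and $n\in\mathbb Z$, then $x=y$.
\end{lem}

\begin{proof}
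Since $x-y\in\mathbb RI$, we may project orthogonally onto the span of each component of $R_I$. So assume that $R_I$ is irreducible, with highest coroot $\beta_0^\vee$. By symmetry, assume that $(x,\beta_0^\vee)<p$. Then $x$ and $m=(x+y)/2$ both lie in the open bottom alcove for $R_I$. Every other point of the orbit of $x$ is strictly separated from $m$ by a reflecting hyperplane, and reflection in that hyperplane moves it strictly closer to $m$. The orbit is discrete, so $x$ is its unique point nearest to $m$. But $|y-m|=|x-m|$.
\end{proof}

\begin{thm}\label{criterion}
Let $E$ be a $B$-module. Suppose that there are $z\in\mathbb E$ and a real number $d\geq0$ such that
\begin{equation}\label{box}
|(\mu+\rho-z,\beta^\vee)|\leq d\quad\text{for all weights $\mu$ of $E$ and all }\beta\in R.
\end{equation}
If $hd<2p$, then $\ind_B^GE$ has a $\nabla$-filtration.
\end{thm}

\begin{proof}
By (F1), we must split every exact sequence of $G$-modules
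\begin{equation}\label{ses}0\to\ind_B^GE\to N\to\Delta(\nu)\to0.\end{equation}
Put $x=\nu+\rho$ and
$$I=\{\alpha\in S\mid \nu-n\alpha\text{ is a weight of $E$ for some }n>(\nu,\alpha^\vee)\}.$$
If $\alpha\in I$ and $n$ is as in this definition, then $n\geq(x,\alpha^\vee)$. So (\ref{box}) gives
$$-d\leq(x-n\alpha-z,\alpha^\vee)\leq-(x+z,\alpha^\vee).$$
For $\beta\in R_I^+$, the coroot $\beta^\vee$ is a sum of at most $h-1$ coroots $\alpha^\vee$ with $\alpha\in I$. Hence every weight $\mu$ of $E$ satisfies
\begin{equation}\label{sum}
(x+\mu+\rho,\beta^\vee)=(x+z,\beta^\vee)+(\mu+\rho-z,\beta^\vee)\leq(h-1)d+d<2p.
\end{equation}

Let $E_I=\ind_B^{P_I}E$. We claim that
\begin{equation}\label{levi}\Ext^1_{L_I}(\Delta_I(\nu),E_I)=0.\end{equation}
Induction is left exact. So $E_I$ has a filtration in which each section $V$ is a submodule of some $\nabla_I(\mu)$, where $\mu$ is a weight of $E$ that is dominant for $L_I$. If $\mu=\nu$, then $V$ has no weight $>\nu$. If $\mu\neq\nu$, then (\ref{sum}) and Lemma \ref{midpoint} show that $\mu$ and $\nu$ lie in different linkage classes for $L_I$. In both cases $\Ext^1_{L_I}(\Delta_I(\nu),V)=0$, using the linkage principle \cite[II.6.17]{JanB} in the second. This proves (\ref{levi}).

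Evaluation $\ind_B^GE\to E$ is the composite of a $P_I$-map to $E_I$ and a $B$-map $E_I\to E$. Push (\ref{ses}) out along these in turn, to obtain exact sequences
$$0\to E_I\to N'\to\Delta(\nu)\to0,\qquad 0\to E\to N''\to\Delta(\nu)\to0$$
of $P_I$-modules and $B$-modules, respectively. Let $v$ be a highest weight vector of $\Delta(\nu)$. By (\ref{levi}), the $L_I$-map $\Delta_I(\nu)\to\Delta(\nu)$ defined by $v$ lifts to $N'$. Passing on to $N''$, we find a preimage $y\in N''$ of $v$, of weight $\nu$, such that $f_\alpha^{(n)}y=0$ for $\alpha\in I$ and $n>(\nu,\alpha^\vee)$. If $\alpha\in S\setminus I$ and $n>(\nu,\alpha^\vee)$, then $f_\alpha^{(n)}y$ lies in $E_{\nu-n\alpha}$, which is $0$ by the definition of $I$.

By Lemma \ref{present}, there is a $B$-map $\Delta(\nu)\to N''$ sending $v$ to $y$. It splits the second sequence, because $v$ generates $\Delta(\nu)$ over $B$. So evaluation extends to a $B$-map $N\to E$. The corresponding $G$-map $N\to\ind_B^GE$ splits (\ref{ses}).
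\end{proof}

\section{A homological criterion for stable $p$-filtrations}

Let $\sF$ be the class of $G$-modules with a $\Delta^p$-filtration. Let $\sT$ consist of those members of $\sF$ which are tilting and have the form $\St\otimes V$ for some $G$-module $V$. Members of $\sT$ are $G_1$-projective, and $\sT$ is closed under direct sums. We say that $M$ has a \emph{stable $\Delta^p$-filtration} if $M\oplus D\in\sF$ for some $D\in\sT$. Write $\sFs$ for the class of such modules $M$.

Call a $G$-module \emph{small} if there is a fundamental weight $\varpi$ such that all its weights $\mu$ satisfy $(\mu,\alpha_0^\vee)\leq(p-1)(h-1)+(\varpi,\alpha_0^\vee)$.

\begin{lem}\label{basic}
(a) If $M\in\sF$ and $V$ has a $\Delta$-filtration, then $M\otimes V^{[1]}\in\sF$.

(b) For any $G$-module $M$, we have $M\otimes\St_r^{[1]}\in\sF$ for $r\gg0$.

(c) Assume that $p\geq2h-3$. Then every small module is in $\sF$. If $M\in\sF$ and $\varpi$ is a fundamental weight, then $M\otimes\Delta(\varpi)$ and $M\otimes T(\varpi)$ are in $\sF$.
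\end{lem}

\begin{proof}
Part (a) follows from (F1). For (b), apply (F2) to $L(\mu_1)\otimes\St_r$, for each composition factor $L(\mu_0)\otimes L(\mu_1)^{[1]}$ of $M$.

For (c), let $L(\mu)$ be a composition factor of a small module. If $G$ has rank at least $2$, then $(\varpi,\alpha_0^\vee)<h-1$, so $(\mu_1,\alpha_0^\vee)\leq h-2$. In rank $1$, $(\mu_1,\alpha_0^\vee)\leq1$. In either case $(\mu_1+\rho,\alpha_0^\vee)\leq p$. Thus $L(\mu_1)=\Delta(\mu_1)$ by \cite[II.5.6]{JanB}, and $L(\mu)=\Delta^p(\mu)$. The last assertion now follows from (a), because $L(\sigma)\otimes\Delta(\varpi)$ and $L(\sigma)\otimes T(\varpi)$ are small for restricted $\sigma$.
\end{proof}

The pullback and pushout constructions in this section are borrowed from the approximation theory of Auslander and Buchweitz \cite{AB}. The next proposition holds for all $p$.

\begin{prop}\label{kernel}
Let $0\to M\to X\to Y\to0$ be an exact sequence of $G$-modules with $Y\in\sFs$. Then $M\in\sFs$ if and only if $X\in\sFs$.
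\end{prop}

\begin{proof}
If $M\oplus D$ and $Y\oplus D'$ are in $\sF$, then so is $X\oplus D\oplus D'$. Conversely, suppose that $X\in\sFs$. After adding one and the same member of $\sT$ to $X$ and $Y$, we may assume that $X,Y\in\sF$.

The module $\St_r$ is self-dual, so there is a surjection $\St_r\otimes\St_r\to k$. Its kernel $K_r$ has a $\Delta$-filtration, by (F1). These surjections give a surjection
$$\pi:D:=\St\otimes\St\otimes(\St_r\otimes\St_r)^{[1]}\otimes Y\longrightarrow Y.$$
The kernel of $\pi$ has a filtration with the two sections
$$K_1\otimes Y\otimes(\St_r\otimes\St_r)^{[1]}\quad\text{and}\quad Y\otimes K_r^{[1]}.$$
For $r\gg0$, both are in $\sF$ by Lemma \ref{basic}(a),(b). Hence so are $\ker\pi$ and $D$. Also, $D\cong\St_{r+1}\otimes\St_{r+1}\otimes Y$, and $\St_{r+1}\otimes Y$ and $\St_{r+1}\otimes M$ are tilting for $r\gg0$. Thus $D\in\sT$, and
$$\Ext^1_G(D,M)\cong\Ext^1_G(\St_{r+1}\otimes Y,\St_{r+1}\otimes M)=0.$$
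The pullback $X\times_YD$ maps onto $D$ with kernel $M$, so it is isomorphic to $M\oplus D$. It also maps onto $X$ with kernel $\ker\pi$, so it is in $\sF$.
\end{proof}

{\it For the rest of this section, assume that $p\geq2h-3$.} The reduction to fundamental weights in the next proof is modelled on the study of $\St\otimes L(\sigma)$ in \cite{A1} and \cite{BNPS1}.

\begin{prop}\label{tensor}
If $M\in\sFs$ and $V$ has a $\Delta$-filtration, then $M\otimes V\in\sFs$. In particular, $V\in\sFs$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the class of $G$-modules $V$ with $\sFs\otimes V\subseteq\sFs$. It contains $k$ and is closed under tensor products. By Proposition \ref{kernel}, it is closed under extensions and kernels of surjections. It also contains $V=\Delta(\varpi)$ for fundamental $\varpi$. Indeed, if $M\oplus D\in\sF$ and $D\in\sT$, then $M\otimes V$ is the kernel of the surjection $(M\oplus D)\otimes V\to D\otimes V$, and both of these modules are in $\sF$ by Lemma \ref{basic}(c).

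We show that $\Delta(\lambda)\in\mathcal C$ by induction on $\sum_{\beta\in R^+}(\lambda,\beta^\vee)$. If $\lambda\neq0$, write $\lambda=\mu+\varpi$ with $\mu$ dominant and $\varpi$ fundamental. By (F1), $\Delta(\lambda)$ embeds in $\Delta(\mu)\otimes\Delta(\varpi)$, with quotient filtered by modules $\Delta(\nu)$, $\nu<\lambda$. The tensor product and the quotient are in $\mathcal C$, and hence so is $\Delta(\lambda)$. For the last assertion, take $M=k$.
\end{proof}

\begin{lem}\label{embed}
(a) If $\St\otimes M$ has a $\Delta$-filtration and $D\in\sT$, then $\Ext^1_G(M,D)=0$. This applies in particular to $M\in\sF$.

(b) Every $X\in\sF$ embeds in some $D\in\sT$ with $D/X\in\sF$.
\end{lem}

\begin{proof}
The self-dual module $\St$ is a summand of $\St^{\otimes3}$, so $D$ is a summand of $\St\otimes\St\otimes D$. Thus $\Ext^1_G(M,D)$ is a summand of $\Ext^1_G(\St\otimes M,\St\otimes D)=0$. Together with Proposition \ref{known}, this proves (a).

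For (b), we first show that, for restricted $\sigma$, there are a tilting module $V$ and an embedding $\nabla(\sigma)\hookrightarrow\St\otimes V$ with cokernel in $\sF$. This is trivial for $\sigma=(p-1)\rho$. Otherwise, choose a fundamental weight $\varpi$ with $\sigma+\varpi$ restricted. By downward induction, there is such an embedding $\nabla(\sigma+\varpi)\hookrightarrow\St\otimes V'$. Frobenius reciprocity gives a map $\nabla(\sigma)\otimes T(\varpi)\to\nabla(\sigma+\varpi)$ which is nonzero on the highest weight space. Its adjoint is nonzero on the socle of $\nabla(\sigma)$. So we have embeddings
$$\nabla(\sigma)\hookrightarrow\nabla(\sigma+\varpi)\otimes T(\varpi)^*\hookrightarrow\St\otimes V'\otimes T(\varpi)^*.$$
Here $T(\varpi)^*\cong T(-w_0\varpi)$, and the middle module is small. Both cokernels are in $\sF$ by Lemma \ref{basic}(c), which completes the induction.

Since $\nabla(\sigma)/L(\sigma)$ is small, $(\St\otimes V)/L(\sigma)$ is in $\sF$ as well. For dominant $\nu$, the quotient $T(\nu)/\Delta(\nu)$ has a $\Delta$-filtration. By Lemma \ref{basic}(a), the successive quotients in
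$$\Delta^p(\sigma+p\nu)\subseteq L(\sigma)\otimes T(\nu)^{[1]}\subseteq\St\otimes V\otimes T(\nu)^{[1]}$$
are therefore in $\sF$. The last module is tilting by (F3), so it is in $\sT$. This proves (b) for $X=\Delta^p(\sigma+p\nu)$.

Finally, let $0\to X'\to X\to X''\to0$ be exact, with $X',X''\in\sF$, and suppose that $X'\subseteq D'$ and $X''\subseteq D''$ are as in (b). By (a), the first inclusion extends to $X$. The resulting map $X\to D'\oplus D''$ is injective, and its cokernel has sections $D'/X'$ and $D''/X''$. So (b) follows by induction on the length of a filtration.
\end{proof}

\begin{thm}\label{stableDonkin}
Assume that $p\geq2h-3$. For a $G$-module $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ has a stable $\Delta^p$-filtration;
\item[(ii)] $M$ is a direct summand of a module with a $\Delta^p$-filtration;
\item[(iii)] $\Ext^1_G(M,Q^\sharp(\mu))=0$ for all $\mu\in X(T)_+$;
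\item[(iv)] $\St\otimes M$ has a $\Delta$-filtration.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Proposition \ref{known}, only (iv)$\Rightarrow$(i) needs proof. Let $n(M)$ be the least $n\geq0$ such that $\Ext^i_G(M,\nabla(\nu))=0$ for all $i>n$ and all $\nu$. It is finite: for $M=L(\mu)$ this follows by induction on $\mu$ from the surjection $\Delta(\mu)\to L(\mu)$, and the general case follows. We use induction on $n(M)$. If $n(M)=0$, then $M$ has a $\Delta$-filtration, and Proposition \ref{tensor} applies.

If $n(M)>0$, choose an exact sequence $0\to M'\to X\to M\to0$ in which $X$ has a $\Delta$-filtration. For example, take $X=\St_r\otimes\St_r\otimes M$ with $r\gg0$. Then $n(M')<n(M)$, and $M'$ satisfies (iv) by (F1). So $M'$ and $X$ are in $\sFs$. Adding the same member of $\sT$ to both, we may assume that they are in $\sF$.

Embed $M'$ in $D\in\sT$ as in Lemma \ref{embed}(b), and let $Z$ be the pushout of $D\leftarrow M'\to X$. There are exact sequences
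$$0\to X\to Z\to D/M'\to0,\qquad 0\to D\to Z\to M\to0.$$
The first shows that $Z\in\sF$. The second splits by Lemma \ref{embed}(a). Thus $M\oplus D\in\sF$.
\end{proof}

\section{$p$-filtrations of Weyl modules}

\begin{thm}\label{Main}
Let $\lambda$ be any dominant weight.

(a) If $p>h(h-2)/2$, then every layer of the $G_1$-radical series of $\Delta(\lambda)$ has a $\Delta^p$-filtration. In particular, $\Delta(\lambda)$ has a $\Delta^p$-filtration.

(b) If $p\geq2h-3$, then there is a tilting module $D$, projective over $G_1$, such that $D$ and $\Delta(\lambda)\oplus D$ both have $\Delta^p$-filtrations.
\end{thm}

\begin{proof}
Part (b) is contained in Proposition \ref{tensor}.

The hypothesis of (a) implies that $p\geq2h-4$, so \S2 applies. Indeed, $h(h-2)/2\geq2h-4$ if $h\geq4$, and $2h-4\leq2$ if $h\leq3$. By the duality $\fd$, it suffices to show that the layers of the $G_1$-socle series of $\nabla(\lambda)$ have $\nabla_p$-filtrations.

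For a $G_1B$-submodule $F$ of $\hZ(\lambda)$, put
$$\sH F=\ind_{G_1B}^GF\subseteq\ind_{G_1B}^G\hZ(\lambda)=\nabla(\lambda).$$
Let $\sigma\in X_1(T)$. The $B$-module $e_\sigma F\subseteq e_\sigma\hZ(\lambda)$ is a direct sum of submodules, each having its weights in a single coset of $\mathbb ZR$. By Lemma \ref{weights}, each summand satisfies (\ref{box}) with $d=h-2$. Theorem \ref{criterion} and (\ref{commute}) now show that $e_\sigma\sH F$ has a $\nabla$-filtration.

Suppose that $F'\subset F$ and that $F/F'\cong L(\sigma)\otimes p\mu$ is irreducible. Then $\sH F/\sH F'$ embeds in
$$\ind_{G_1B}^G(F/F')\cong L(\sigma)\otimes(\ind_B^G\mu)^{[1]}.$$
So it has the form $L(\sigma)\otimes V^{[1]}$, where $V\cong e_\sigma\sH F/e_\sigma\sH F'$. By (F1), $V$ has a $\nabla$-filtration. Using composition series, we conclude that $\sH F/\sH F'$ has a $\nabla_p$-filtration for \emph{all} $G_1B$-submodules $F'\subseteq F$ of $\hZ(\lambda)$.

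Let $J$ be the radical of $\Dist(G_1)$, which is stable under conjugation by $G$. The $n$th term $\soc^n$ of the $G_1$-socle series of a module is the annihilator of $J^n$. It remains to check that
$$\sH(\soc^n\hZ(\lambda))=\soc^n\nabla(\lambda).$$
By Frobenius reciprocity, $\sH F$ is the largest $G$-submodule of $\nabla(\lambda)$ which the evaluation map $\varepsilon:\nabla(\lambda)\to\hZ(\lambda)$ carries into $F$. This gives the inclusion $\supseteq$. Conversely, $J^n\sH(\soc^n\hZ(\lambda))$ is a $G$-submodule killed by $\varepsilon$, so it is zero.
\end{proof}

As in \cite[\S3]{A2}, part (a) can be iterated by means of Steinberg's tensor product theorem.

\begin{cor}
If $p>h(h-2)/2$ and $r\geq1$, then every Weyl module has a filtration with sections $L(\sigma)\otimes\Delta(\nu)^{[r]}$, where $\sigma$ is $p^r$-restricted and $\nu$ is dominant.
\end{cor}

\section{Counterexamples to Donkin's conjecture}

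This section shows that the word ``stable'' cannot be deleted from Theorem \ref{stableDonkin}, however large $p$ is.

\begin{thm}\label{counter}
Assume that $G$ has rank at least $3$ and that $p\geq2h-3$. Then some $G$-module satisfies the conditions of Theorem \ref{stableDonkin} but has no $\Delta^p$-filtration. Thus Donkin's $p$-filtration conjecture fails for $G$, and $\sF$ is not closed under direct summands.
\end{thm}

{\it The hypotheses of the theorem are in force throughout this section.} They imply that $p>h\geq4$. For restricted $\sigma$ and $\tau$, put $V_{\tau,\sigma}=\Ext^1_{G_1}(L(\tau),L(\sigma))^{[-1]}$. By \cite[II.12.9]{JanB} and \cite[Prop.~4.2.1]{BNPS4},
\begin{equation}\label{ext1}
V_{\sigma,\sigma}=0,\qquad (\mu,\alpha_0^\vee)\leq h-2\ \text{ for all dominant weights $\mu$ of }V_{\tau,\sigma}.
\end{equation}
Choose distinct simple roots $\alpha,\beta$ with a common neighbor $\delta$ in the Dynkin diagram. Then $\alpha$ and $\beta$ are orthogonal. Put
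$$I=\{\alpha,\beta\},\qquad\gamma=\alpha+\beta,\qquad\nu=p\rho.$$

\begin{lem}\label{bridge}
There are a weight $\sigma\in X_1(T)$ and a $G$-module $N$ with the following property. $N$ has a $\nabla_p$-filtration whose bottom section is $\nabla_p(\sigma+p\nu)=\soc_{G_1}N$, and whose top section is $\nabla_p(\sigma+p(\nu-\gamma))$.
\end{lem}

\begin{proof}
The integers $a=-(\delta,\alpha^\vee)$ and $b=-(\delta,\beta^\vee)$ lie in $\{1,2\}$. So
$$\eta=(p-a)\varpi_\alpha+\varpi_\delta+(p-b)\varpi_\beta\quad\text{and}\quad\sigma=(p-1)\rho+w_0\eta$$
are restricted, and $\eta=(p-1)\rho+w_0\sigma$. The weight $\xi=s_\delta\eta=\eta-\delta$ satisfies $(\xi,\alpha^\vee)=(\xi,\beta^\vee)=p$. Hence $\xi-p\gamma=s_\alpha s_\beta\xi$ also lies in $W\eta$, and $m_\sigma(\xi)=m_\sigma(\xi-p\gamma)=1$. Therefore $\hZ((p-1)\rho+\xi-p\gamma)$ occurs in (\ref{recip}), and it has $\hL(\sigma-p\gamma)$ as a composition factor. It follows that $Q(\sigma)/L(\sigma)$ has a $G$-composition factor $L(\sigma)\otimes L(\kappa)^{[1]}$ such that $-\gamma$ is a weight of $L(\kappa)$.

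Every composition factor $L(\mu)$ of $Q(\sigma)$ has $(\mu,\alpha_0^\vee)\leq2(p-1)(h-1)$, so that $(\mu_1,\alpha_0^\vee)\leq2h-3\leq p$. Thus (F2) applies to $L(\mu_1)\otimes\nabla(\nu)$. Tensor a composition series of $Q(\sigma)$ with $\nabla(\nu)^{[1]}$ and refine it. This gives a $\nabla_p$-filtration of $Q^\sharp(\sigma+p\nu)$ which starts with the $G_1$-socle and has $\nabla_p(\sigma+p(\nu-\gamma))$ as a later section. Let $N$ be the term which ends with that section.
\end{proof}

The derived group of $L_I$ is $SL_2\times SL_2$. For $SL_2$, there is a nonsplit surjection $\nabla(p)\to\nabla(p-2)=L(p-2)$ with kernel $L(p)$. The outer tensor square of this two-term complex gives an exact sequence of $P_I$-modules
\begin{equation}\label{koszul}
0\to L_I(\nu)\to\nabla_I(\nu)\to\nabla_I(\nu-\alpha)\oplus\nabla_I(\nu-\beta)\to\nabla_I(\nu-\gamma)\to0.
\end{equation}
Put $C=\nabla_I(\nu)/L_I(\nu)$ and $A=\nabla(\nu-\alpha)\oplus\nabla(\nu-\beta)$. Inducing (\ref{koszul}) to $G$ yields a complex
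$$\nabla(\nu)\overset{d_0}\longrightarrow A\overset{d_1}\longrightarrow\nabla(\nu-\gamma).$$
By left exactness, $\ker d_0=\ind_{P_I}^GL_I(\nu)$ and $\ker d_1=\ind_{P_I}^GC$.

\begin{lem}\label{nosub}
No module $\nabla(\kappa)$ embeds in $\ker d_1$, or in $V_{\tau,\sigma}\otimes\ker d_0$ for any restricted $\sigma,\tau$.
\end{lem}

\begin{proof}
These modules have the form $\ind_{P_I}^GY$, with $Y=C$ or $Y=V_{\tau,\sigma}\otimes L_I(\nu)$. An embedding of $\nabla(\kappa)$ gives a $P_I$-map $\nabla(\kappa)\to Y$ which is nonzero on $L(\kappa)$. It is then nonzero on the highest weight vector, which generates $L(\kappa)$ over $B$. So its restriction to the $L_I$-summand $\nabla_I(\kappa)$ of $\nabla(\kappa)$ \cite[II.5.21]{JanB} is injective.

The module $C$ has the three composition factors $L_I(\nu-\alpha)$, $L_I(\nu-\beta)$ and $L_I(\nu-\gamma)$. The last of these is its head, being the head of $\nabla_I(\nu)$. So no proper submodule of $C$ has $L_I(\nu-\gamma)$ as a composition factor. But for each of the three possible $\kappa$, the module $\nabla_I(\kappa)$ has this factor and has length at most $2$. This excludes $Y=C$.

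In the other case, restrict to the subgroup $SL_2$ attached to $\alpha$. Then $L_I(\nu)$ becomes a sum of copies of $L(1)^{[1]}$. By (\ref{ext1}), the composition factors of $V_{\tau,\sigma}$ have the form $L(n)$ with $0\leq n\leq p-2$. So those of $Y$ have the form $L(p+n)$ with $0\leq n\leq p-2$. Hence $\nabla_I(\kappa)$ must become a sum of copies of some such $\nabla(p+n)$. This is impossible, since $\nabla(p+n)$ has the composition factor $L(p-2-n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $\sigma$ and $N$ from Lemma \ref{bridge}, and abbreviate $L(\sigma)\otimes V^{[1]}$ to $\langle V\rangle$. Let $q:N\to\langle\nabla(\nu-\gamma)\rangle$ be the projection onto the top section, and let $\overline N=N/\langle\nabla(\nu)\rangle$. Push out the inclusion $\langle\nabla(\nu)\rangle\subset N$ along $\langle d_0\rangle$, to get
\begin{equation}\label{push}0\to\langle A\rangle\to M^+\to\overline N\to0.\end{equation}
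Both $q$ and $\langle d_1d_0\rangle$ vanish on $\langle\nabla(\nu)\rangle$. So $q$ and $\langle d_1\rangle$ together define a map $M^+\to\langle\nabla(\nu-\gamma)\rangle$. Let $M$ be its kernel. Then $M\cap\langle A\rangle=\langle\ker d_1\rangle$. This is nonzero, since $\nu-\alpha$ is not a weight of $\nabla(\nu-\gamma)$.

Let $Z$ be the preimage of $M$ in $N\oplus\langle A\rangle$. As $q$ is surjective, $Z$ projects onto $\langle A\rangle$ with kernel $\ker q$. So $Z$ has a $\nabla_p$-filtration, and there is an exact sequence
$$0\to\nabla_p(\sigma+p\nu)\to Z\to M\to0.$$
By Proposition \ref{kernel}, $\fd M\in\sFs$. To see that $\fd M\notin\sF$, it suffices to show that $M$ has no submodule $\nabla_p(\tau+p\kappa)$, with $\tau$ restricted and $\kappa$ dominant.

Suppose that it has one, and write $H_\tau=\Hom_{G_1}(L(\tau),-)^{[-1]}$. Then $\nabla(\kappa)\subseteq H_\tau M$. Since $\langle\nabla(\nu)\rangle$ is the whole $G_1$-socle of $N$, the connecting map
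$$\partial:H_\tau\overline N\to V_{\tau,\sigma}\otimes\nabla(\nu)$$
is injective. By naturality, the connecting map of (\ref{push}) is $(1\otimes d_0)\partial$. So there is an exact sequence of $G$-modules
$$0\to H_\tau\langle A\rangle\to H_\tau M^+\to V_{\tau,\sigma}\otimes\ker d_0.$$
If $\tau\neq\sigma$, the first term is zero, and $\nabla(\kappa)$ embeds in $V_{\tau,\sigma}\otimes\ker d_0$. If $\tau=\sigma$, the last term is zero by (\ref{ext1}), and $\nabla(\kappa)$ embeds in $H_\sigma(M\cap\langle A\rangle)=\ker d_1$. Both conclusions contradict Lemma \ref{nosub}.
\end{proof}

\begin{rem}
The smallest group covered is $SL_4$, for all $p\geq5$. The $(p,r+1)$-version of Donkin's conjecture implies the $(p,r)$-version \cite[\S4.1]{A2}. So, under the hypotheses of Theorem \ref{counter}, the $(p,r)$-filtration conjecture fails for every $r\geq1$. The theorem also shows that (\ref{extcond}), the ungraded analogue of the vanishing condition in \cite[Thm.~4.5]{PS}, does not force a $\Delta^p$-filtration, even when the LCF holds.
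\end{rem}

\section{Appendix}

The following example shows that the constant $2$ in Theorem \ref{criterion} cannot be increased. It concerns general $B$-modules, and it is not a counterexample to Jantzen's question.

\begin{prop}
Let $G=SL_n$, with $p>n\geq3$, and let $c=\lceil(p-1)/(n-1)\rceil$. There is a $B$-module $E$, satisfying (\ref{box}) with $d=2c+2$, such that $\ind_B^GE$ has no $\nabla$-filtration.
\end{prop}

\begin{proof}
Choose a dominant weight $\nu$ such that the numbers $c_\alpha=(\nu+\rho,\alpha^\vee)$, $\alpha\in S$, are at most $c$ and have sum $p-1$. Then $\nu$ lies in the bottom alcove, and $\mu=\nu+\alpha_0$ is its reflection in the upper wall. By \cite[II.7.19]{JanB} and duality, there is a nonsplit sequence
$$0\to L(\mu)\to N\to\Delta(\nu)=L(\nu)\to0.$$
Let $E$ be the $B$-module quotient of $L(\mu)$ obtained by keeping just those weight spaces whose weight is $\geq\nu-c_\alpha\alpha$ for some $\alpha\in S$. Its weights have the form $\mu-\sum_{\alpha\in S}m_\alpha\alpha$ with $0\leq m_\alpha\leq c+1$. So (\ref{box}) holds with $z=\mu+\rho$ and $d=2c+2$.

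Suppose that $\ind_B^GE$ has a $\nabla$-filtration. Then the natural map $L(\mu)\to\ind_B^GE$ extends to $N$, so the projection $L(\mu)\to E$ extends to a $B$-map $\psi:N\to E$. Choose a vector $y\in N_\nu$ outside $L(\mu)$ with $\psi(y)=0$. For $\alpha\in S$, the vector $f_\alpha^{(c_\alpha)}y$ is killed by $\psi$. It lies in $L(\mu)_{\nu-c_\alpha\alpha}$, on which $\psi$ is injective, so it is zero. For $m>c_\alpha$, the weight $\nu-m\alpha$ does not occur in $N$, since
$$s_\alpha(\nu-m\alpha)=\nu+(m-c_\alpha+1)\alpha\not\leq\mu.$$
By Lemma \ref{present}, the sequence splits over $B$, and hence over $G$. This is a contradiction.
\end{proof}

Here $h=n$, and $hd/2p\to1$ as $n\to\infty$ and $p/n\to\infty$. Moreover, $d\leq h-2$ whenever $n<p\leq(n-1)(\lfloor n/2\rfloor-2)+1$. Thus a substantially better bound in Theorem \ref{Main}(a) would require more information about $\hZ(\lambda)$ than Lemma \ref{weights} provides.

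\end{document}
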